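\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\load}{\mathsf{load}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ALG}{\textnormal{\textsc{Cff}}\xspace}
\newcommand{\RTA}{\textnormal{\textsc{Rta}}\xspace}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\FF}{\textnormal{\textsc{FirstFit}}\xspace}

\title{A Simple Optimal Algorithm for Online Multiple Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The online multiple knapsack problem asks to fill $n$ unit bins with items that
arrive one at a time. Each item is packed or discarded on the spot, and the
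objective is the total size packed.

Bienkowski, Pacut and Piecuch [ICALP 2020] proved that a deterministic algorithm
can attain the competitive ratio $1/(1+\ln 2)-O(1/n)$, which is optimal up to the
lower-order term. We give a short proof of their theorem by means of a different
algorithm: \FF with a single rule for rejecting items larger than $1/2$. It
reserves no bins and treats all other items alike, and its ratio is at least
$1/(1+\ln 2)-5/n$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Multiple knapsack is a classical packing problem~\cite{KePfPi04}: there are $n$
bins of capacity $1$, and we want to pack into them as valuable a set of items as
possible. We study its \emph{proportional} variant, in which the value of an item
is its size, in the \emph{online} setting. Items are revealed one by one, and
each must be placed in a bin or rejected, for good, before the next one appears.
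The \emph{gain} of an algorithm is the total size it packs. The algorithm is
\emph{$\alpha$-competitive} if on every input it gains at least $\alpha$ times as
much as an optimal offline solution \OPT.

\paragraph{Known bounds.}

For $n \geq 2$, Cygan, Je\.z and Sgall~\cite{CyJeSg16} proved that \FF is
$1/2$-competitive and that even randomized algorithms cannot exceed the ratio
\[
  R = 1/(1+\ln 2) \approx 0.5906 .
\]
Bienkowski, Pacut and Piecuch~\cite{BiPaPi20} closed the gap with their
deterministic \textsc{Rising Threshold Algorithm} (\RTA), which is
$(R-O(1/n))$-competitive. They also showed that deterministic algorithms must lose
a term of order $1/n$.

\RTA distinguishes five size classes and eight kinds of bins. It marks some
medium items and keeps room next to them for future large items, and it merges
small items into artificial medium ones. Marking is governed by a specially
designed function, and the analysis rests on seven conditions on this
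function~\cite[Lemma~7]{BiPaPi20}, two of which are inequalities in two variables.
We know of no other proof of the result.

\subsection{Our results}

We reprove the main theorem of~\cite{BiPaPi20}, that is, the existence of a
deterministic $(R-O(1/n))$-competitive algorithm, with the explicit ratio $R-5/n$
(Theorem~\ref{thm:main}). The proof is shorter because it replaces \RTA with a
simpler algorithm, which has no marking or merging and packs every accepted item
by \FF. The argument is self-contained, and the only numerical estimates it needs
are $\ln 2 > 2/3$ and $\ln(3/2) > 2/5$. The impossibility results quoted above
serve only to show that the ratio is optimal.

\subsection{Related work}

Our starting point is~\cite{BiPaPi20}. From there we take the plan of rejecting
only items larger than $1/2$, by a threshold that grows over time, and of stopping
when the empty bins run out. We also take the division of the analysis according
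to whether an empty bin remains. Our Lemma~\ref{lem:opt} is a variation on the
estimate of \OPT in the proof of~\cite[Lemma~5]{BiPaPi20}. What is new is the way
the threshold is computed and the way unused space is accounted for.

Growing thresholds are well established for online knapsack with tiny
items~\cite{ZhChLu08}, and the warm-up rule below resembles the nested booking
limits of Ball and Queyranne~\cite{BalQue09}. An integral over thresholds in
$[1/2,1]$ also produces the constant $1+\ln 2$ in online unbounded
knapsack~\cite{BGHKKL24}. Lemma~\ref{lem:regular} is a standard property of \FF.
Both it and the use of item weights come from bin
packing~\cite{JDUGG74,DosSga13}.

\subsection{Algorithmic challenges and ideas}

Suppose first that all items are larger than $1/2$, so that a bin holds just one.
Once the accepted items of size at most $\theta$ add up to $Rn\theta$, we can
afford to reject further such items: \OPT gets at most $n\theta$ from all of them
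together. Under this rule, for each $\theta$ the accepted items of size at most
$\theta$ add up to less than $(Rn+1)\theta$. A bin holding an item $x$ has free
space
\begin{equation}
\label{eq:identity}
  1-x = \int_x^1 \frac{x}{\theta^2} \dd\theta .
\end{equation}
So if all bins get used, their total free space is at most
$\int_{1/2}^1 (Rn+1)/\theta \dd\theta = (1-R)n+\ln 2$, and the gain is at least
$Rn-\ln 2$.

The trouble starts with items slightly larger than $1/3$. \FF packs them in
pairs, and a third of each bin is wasted. \RTA responds by holding some of them
back for large partners. We keep the pairs and let them \emph{raise the threshold}
instead. An accepted item $x$ adds $x$ to our gain and at most $x$ to that of \OPT,
of which we have to match only the fraction $R$. The surplus is a \emph{credit}
that justifies rejecting large items sooner.

The credit $(1-R)x$ is not quite enough: a pair earns about $0.273$ and wastes
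$1/3$. However, a bin of \OPT that is already counted as $\theta$ can be worth at
most $1-\theta$ more. At threshold $\theta$, the credit may therefore be raised to
$x-R\min\{x,1-\theta\}$. Averaged over $\theta \in [1/2,1]$ with the density
$1/\theta^2$ from~\eqref{eq:identity}, the credit of a pair is now about
$0.358 > 1/3$. It turns out that all but three bins opened by \FF cover their free
space in this way.

\subsection{Preliminaries}

We identify an item with its size $x \in (0,1]$; a set of items may contain equal
sizes. An item is \emph{large} if $x > 1/2$. For a set $Z$ of items, $\load(Z)$ is
their total size, and for a function $h$ on items we write
$h(Z) = \sum_{x \in Z} h(x)$. Bins are numbered $1,\dots,n$. The \emph{free space}
of a bin is $1$ minus the load of its content. Gains are not normalized, so
$\OPT(\sigma) \leq n$ for every input $\sigma$. We will use that
\[
  R\ln 2 = 1-R, \qquad R < 3/5, \qquad \ln(3/2) > 2/5 .
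\]

\subsection{Roadmap of the proof}

Section~\ref{sec:algorithm} defines the algorithm. Section~\ref{sec:opt} shows
that its rejections are safe, which settles the runs that leave a bin empty.
Section~\ref{sec:free} bounds the free space in all other runs. The theorem
follows in Section~\ref{sec:final}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Credit First Fit Algorithm}
\label{sec:algorithm}

For a \emph{level} $\theta \in [1/2,1]$, the \emph{price} and the \emph{credit} of
an item $x$ are
\[
  p_\theta(x) =
  \begin{cases}
    0 & \text{if } 1/2 < x \leq \theta, \\
    \min\{x,\,1-\theta\} & \text{otherwise,}
  \end{cases}
  \qquad\text{and}\qquad
  c_\theta(x) = x - R \cdot p_\theta(x).
\]
Let $A$ be the set of items accepted so far. Level $\theta$ is \emph{saturated} if
\[
  c_\theta(A) \geq Rn\theta .
\]
Credits are positive, so a saturated level stays saturated. The algorithm
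\textsc{Credit First Fit} (\ALG) handles an arriving item $x$ as follows.
\begin{quote}
If $x$ is large and some level $\theta \in [x,1]$ is saturated, reject $x$.
Otherwise, put $x$ in the lowest-numbered bin in which it fits.
\end{quote}
\ALG terminates when the input ends or as soon as no bin is empty; in the latter
case it ignores the rest of the input. Thus every item it decides to pack does
fit.\footnote{The test is easy to carry out: it suffices to try $\theta = x$,
$\theta = 1$, and the sizes of the accepted items larger than $x$. Between two
consecutive such points, $c_\theta(A)-Rn\theta$ is convex in $\theta$, and at these
points it can only jump upwards.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gain of the optimal solution}
\label{sec:opt}

Prices bound what \OPT can collect beyond $\theta$ per bin.

\begin{lemma}
\label{lem:opt}
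For any input $\sigma$ and any level $\theta$, we have
$\OPT(\sigma) \leq n\theta + p_\theta(\sigma)$.
\end{lemma}

\begin{proof}
Prices are non-negative, so it suffices to show $\load(Z) \leq \theta+p_\theta(Z)$
for the content $Z$ of any bin of \OPT. If some item of $Z$ has price $1-\theta$,
the right-hand side is at least $1$. Otherwise, the price of each item of $Z$
equals its size, except for at most one item from $(1/2,\theta]$.
\end{proof}

\subsection{When CFF terminates with an empty bin}

\begin{lemma}
\label{lem:empty}
If \ALG leaves a bin empty on input $\sigma$, then
$\ALG(\sigma) \geq R \cdot \OPT(\sigma)$.
\end{lemma}

\begin{proof}
\ALG has processed the whole input. If it rejected nothing, it is optimal.
Otherwise, let $\theta$ be a level that caused the rejection of the largest
rejected item. All rejected items lie in $(1/2,\theta]$ and have price $0$, so the
final set $A$ satisfies $p_\theta(A) = p_\theta(\sigma)$. Since $\theta$ is still
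saturated, Lemma~\ref{lem:opt} gives
\[
  \ALG(\sigma) = c_\theta(A) + R \cdot p_\theta(A)
  \geq R \cdot \bigl(n\theta + p_\theta(\sigma)\bigr)
  \geq R \cdot \OPT(\sigma). \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Free space in the bins}
\label{sec:free}

\subsection{Regular bins}

\begin{definition}
A bin holding $j \geq 1$ items is \emph{regular} if its load exceeds $k/(k+1)$,
where $k = \min\{j,3\}$. Any other non-empty bin is \emph{irregular}.
\end{definition}

\begin{lemma}
\label{lem:regular}
At any time, at most three bins of \ALG are irregular.
\end{lemma}

\begin{proof}
Fix $k \in \{1,2,3\}$. If a bin has load at most $k/(k+1)$, then all items in
higher-numbered bins are larger than $1/(k+1)$, as they did not fit in it. Hence at
most one bin has at least $k$ items and load at most $k/(k+1)$.
\end{proof}

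For $\mu \in [1/2,1]$, define the \emph{weight} of a set $Z$ of items as
\[
  w_\mu(Z) = \int_\mu^1 \frac{c_\theta(Z)}{\theta^2} \dd\theta .
\]
Weights are non-negative and additive. The next lemma says that the weight
$w_{1/2}$ of a regular bin covers its free space, and it bounds the loss from
dropping the levels below $\mu$.

\begin{lemma}
\label{lem:weight}
If $Z$ is the content of a regular bin, then
$1-\load(Z) \leq w_\mu(Z) + 2\mu-1$ for any $\mu \in [1/2,1]$.
\end{lemma}

\begin{proof}
Let $\ell = \load(Z)$. We exhibit a function $g$ on $[1/2,1]$ such that
\[
  g(\theta) \leq \min\{c_\theta(Z),\,\theta\}
  \qquad\text{and}\qquad
  I := \int_{1/2}^1 \frac{g(\theta)}{\theta^2} \dd\theta \geq 1-\ell .
\]
This suffices: the integrand is at most $1/\theta \leq 2$, so $[1/2,\mu]$
contributes at most $2\mu-1$ to $I$, while $[\mu,1]$ contributes at most
$w_\mu(Z)$. From $p_\theta(x) \leq \min\{x,1-\theta\}$ and $R < 3/5$ we get
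\begin{equation}
\label{eq:credit}
  c_\theta(Z) \geq \tfrac25\,\ell
  \qquad\text{and}\qquad
  c_\theta(Z) \geq \ell - \tfrac35\,|Z|\,(1-\theta).
\end{equation}
\begin{itemize}
\item $|Z| = 1$ and $\ell > 1/2$. Take $g(\theta) = \ell$ for $\theta \geq \ell$,
where the item has price $0$, and $g(\theta) = 0$ elsewhere. Then $I = 1-\ell$
by~\eqref{eq:identity}.

\item $|Z| = 2$ and $\ell > 2/3$. By~\eqref{eq:credit}, $c_\theta(Z)$ is at least
$\frac4{15}$ and at least
$\frac23-\frac65(1-\theta) = \frac4{15}+\frac65(\theta-\frac23)$. Take
$g(\theta) = \frac4{15}+\max\{\theta-\frac23,\,0\}$. Then
$I = \frac4{15}+\ln\frac32-\frac13 > \frac13 > 1-\ell$.

\item $|Z| \geq 3$ and $\ell > 3/4$. By~\eqref{eq:credit}, we may take
$g(\theta) = \frac3{10}$. Then $I = \frac3{10} > 1-\ell$. \qedhere
\end{itemize}
\end{proof}

\subsection{When CFF terminates with no empty bin}

In this subsection, $\sigma$ is an input on which \ALG leaves no bin empty. A bin
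that is regular \emph{in the final packing} is called \emph{single} if it ends up
with one item and \emph{shared} otherwise. Let $L$ be the set of items in single
bins, and let $q$ be the number of shared bins. All items of $L$ are large, and
every shared bin has final load above $2/3$. By Lemma~\ref{lem:regular}, at most
three bins are neither single nor shared.

\begin{lemma}
\label{lem:free}
If $L \neq \emptyset$ and $\mu = \min L$, then the total free space satisfies
\[
  n-\ALG(\sigma) \leq Rn\ln(1/\mu) + q\,(2\mu-1) + 5 .
\]
\end{lemma}

\begin{proof}
Fix a single bin $b$ whose item has size $\mu$, and let $t$ be the moment just
before this item arrived. Let $E$ be the set of items that the shared bins held at
time $t$.

\emph{Single bins.} Fix $\theta \in [\mu,1]$. Let $L^{\leq\theta}$ consist of the
items of $L$ of size at most $\theta$, and let $x$ be the last of them to arrive.
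As $L^{\leq\theta}$ contains the item of $b$, item $x$ arrived after time $t$. By
then, $E$ and $L^{\leq\theta} \setminus \{x\}$ had been accepted. Yet level
$\theta$ was not saturated, because $x$ was accepted too. The credit $c_\theta$ of
an item of $L^{\leq\theta}$ is its size, so
\[
  c_\theta(E) + \load(L^{\leq\theta}) < Rn\theta + x \leq (Rn+1)\,\theta .
\]
Divide by $\theta^2$ and integrate over $[\mu,1]$. By~\eqref{eq:identity}, each
$y \in L$ contributes $1-y$ to the left-hand side. As $\ln(1/\mu) < 1$, the free
space in single bins is
\begin{equation}
\label{eq:single}
  \sum_{y \in L} (1-y) \leq Rn\ln(1/\mu) + 1 - w_\mu(E).
\end{equation}

\emph{Shared bins.} We bound the final free space of a shared bin according to its
state at time $t$.
\begin{itemize}
\item It was regular, with content $Z \subseteq E$. Free space never grows, so
Lemma~\ref{lem:weight} gives the bound $w_\mu(Z)+2\mu-1$.

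\item It was empty. Then it comes after $b$, which was the first empty bin at time
$t$. None of its items fitted in $b$, so each is larger than $1-\mu$. It has at
least two items, so its free space is below $2\mu-1$.

\item It was irregular. There are at most three such bins by
Lemma~\ref{lem:regular}, and each, being shared, ends with free space below $1/3$.
\end{itemize}
The free space in shared bins is thus at most $w_\mu(E)+q\,(2\mu-1)+1$. Adding
\eqref{eq:single}, and $3$ for the remaining bins, proves the lemma.
\end{proof}

Lemma~\ref{lem:free} is strong enough when shared bins are few. When they are
many, their load alone does the job.

\begin{lemma}
\label{lem:full}
If \ALG leaves no bin empty on input $\sigma$, then $\ALG(\sigma) \geq Rn-5$.
\end{lemma}

\begin{proof}
If all single bins have load above $2/3$ (or there are none), then
$\ALG(\sigma) \geq \frac23(n-3) \geq Rn-2$. So assume that $\mu = \min L$ exists
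and lies in $(1/2,2/3]$.
\begin{itemize}
\item $q \leq Rn/(2\mu)$. Since $1-1/z \leq \ln z$ for all $z > 0$, we have
$q\,(2\mu-1) \leq Rn\ln(2\mu)$. By Lemma~\ref{lem:free},
\[
  n-\ALG(\sigma) \leq Rn\ln 2+5 = (1-R)\,n+5 .
\]

\item $q > Rn/(2\mu)$. At least $n-3$ bins have load at least $\mu$, and $q$ of
them have load above $2/3$. Hence
\[
  \ALG(\sigma) \geq \mu\,(n-3) + \Bigl(\frac23-\mu\Bigr)\,q
  \geq \Bigl(\mu+\frac{R}{3\mu}-\frac R2\Bigr)\,n-2 .
\]
The coefficient of $n$ has derivative $1-R/(3\mu^2) > 0$ for $\mu \geq 1/2$. It is
therefore at least its value $1/2+R/6$ at $\mu = 1/2$, which exceeds $R$ because
$R < 3/5$. \qedhere
\end{itemize}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Competitive ratio of CFF}
\label{sec:final}

\begin{theorem}
\label{thm:main}
For every $n$, the deterministic algorithm \ALG is $(R-5/n)$-competitive for the
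proportional online multiple knapsack problem with $n$ bins, where
$R = 1/(1+\ln 2)$.
\end{theorem}

\begin{proof}
We may assume $R-5/n > 0$. Consider any input $\sigma$. If a bin stays empty, apply
Lemma~\ref{lem:empty}. If not, Lemma~\ref{lem:full} and $\OPT(\sigma) \leq n$ give
$\ALG(\sigma) \geq (R-5/n) \cdot n \geq (R-5/n) \cdot \OPT(\sigma)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
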